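# The dispersion relation of a trapped immiscible two component Bose Einstein Condensate in the Thomas-Fermi limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the discrete dispersion relation, frequency against root mean square wavenumber, of two immiscible condensates lying side by side in a planar harmonic trap. We take equal intraspecies couplings and prove the limits at large chemical potential $\mu$ from the Bogoliubov equations. The modes fall into two families. The symmetric modes have the frequencies of a single condensate, but their wavenumbers are fixed by the interface. The lowest antisymmetric modes have $\omega\propto\mu^{-1/2}$ and $k\propto\mu^{1/2}$, with coefficients given by one parameter-free capillary problem. That problem determines every antisymmetric frequency below any fixed energy with vanishing relative error. The number of such modes grows as $\mu^{1/3}$, with an explicit constant.

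## I. Introduction

A two component Bose Einstein Condensate (BEC) separates when the repulsion between its components is strong enough. It then supports interface waves as well as sound. For a trapped gas, Ticknor [1] constructed a dispersion relation numerically by plotting each Bogoliubov frequency against the root mean square wavenumber of the mode. The miscible gas showed two orderly branches. The immiscible gas showed little structure, apart from interface modes with low energy and large $k$, and no systematic classification was found. Earlier numerics had shown bulk modes resembling those of one condensate, and interface modes that soften as $\mu$ grows [2].

Analytic work has dealt with other geometries. A flat interface carries ripplons with $\omega\propto k^{3/2}$ [3,4], and ripplons have now been measured [5]. Concentric trapped domains have been treated hydrodynamically [6], and the variation of the tension along a trapped interface was noted in Ref. [7]. Rigorous results cover one dimensional walls [8,9] and the sharp interface limit of the energy [10]. For a single condensate, the Thomas-Fermi frequencies are those of Stringari [11,12].

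To our knowledge, neither coordinate of the dispersion relation has been derived for the side by side state. The main obstacle is that its interface runs into the edge of the cloud, where the local density approximation fails. We derive both coordinates, with the edge and the two end points under control.

Section II gives the equations and the estimates common to all modes. Section III treats the symmetric modes (Theorem 1), and Section IV the antisymmetric modes (Theorem 2). Section V collects the conclusions and limitations.

## II. Equations of motion

We take equal masses, an isotropic planar trap, $g_{11}=g_{22}=g$, and a fixed ratio $K=g_{12}/g>1$. The quantities $\mu,\omega,k$ are in trap units. Coordinates are in units of the radius $\sqrt{2\mu}$, and densities in units of $\mu/g$. Put
$$\epsilon=1/(2\mu),\qquad W=1-r^2,\qquad D=\{r<1\}.$$
The Gross Pitaevskii equations for $\psi=(\psi_1,\psi_2)$ are
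$$(-\epsilon^2\nabla^2+U_i)\psi_i=0,\qquad U_i=\psi_i^2+K\psi_{3-i}^2-W. \tag{1}$$
With $f=u+v$, $h=u-v$ and $\lambda=2\epsilon\omega$, the Bogoliubov equations are
$$L_+f=\lambda h,\qquad L_-h=\lambda f, \tag{2}$$
$$L_-=-\epsilon^2\nabla^2+\mathrm{diag}(U_1,U_2),\qquad L_+=L_-+2\begin{pmatrix}\psi_1^2&K\psi_1\psi_2\\K\psi_1\psi_2&\psi_2^2\end{pmatrix}.$$
We write $Q_\pm$ for the quadratic forms of $L_\pm$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. The wavenumber of Ref. [1] is
$$k^2=\epsilon\,\frac{\|\nabla f\|^2+\|\nabla h\|^2}{\|f\|^2+\|h\|^2}. \tag{3}$$

### A. The condensate

Let $S$ reflect $x\to-x$ and exchange the components. Minimize
$$\int\left[\epsilon^2|\nabla\psi|^2-W|\psi|^2+\tfrac12|\psi|^4+(K-1)\psi_1^2\psi_2^2\right]$$
subject to $S\psi=\psi$. On each circle, rearrange $|\psi_1|$ to decrease symmetrically away from the positive $x$ axis, and $|\psi_2|$ away from the negative one. This preserves the constraint and raises neither the kinetic energy nor the overlap. By the *side by side state* we mean such a rearranged minimizer.

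States with $\psi_1=\psi_2$ have energy at least $-\int_DW^2/(1+K)$, whereas two half discs give $-\frac12\int_DW^2+o(1)$. Thus $\psi_1\not\equiv\psi_2$ for small $\epsilon$. The strong maximum principle then gives $\psi_1>\psi_2>0$ for $x>0$. It also shows that the rotation mode
$$\zeta=(y\partial_x-x\partial_y)\psi,\qquad L_+\zeta=0,$$
satisfies $\zeta_1>0>\zeta_2$ for $y>0$. The kernel of $L_-$ is spanned by $\psi^\pm=(\psi_1,\pm\psi_2)$. Since $S$ commutes with $L_\pm$, the modes can be taken symmetric ($S=1$) or antisymmetric ($S=-1$).

We use the following facts from Ref. [8]. On the line, Eq. (1) with $\epsilon=W=1$ has a solution $\Psi(\xi)$ that joins $(0,1)$ to $(1,0)$ exponentially fast. It satisfies $\Psi_2(\xi)=\Psi_1(-\xi)$, $\Psi_1'>0$ and $|\Psi|\le1$. Its operator $L_+$ is nonnegative, and zero is a simple isolated eigenvalue with eigenfunction $\Psi'$. Define
$$\sigma=\int|\Psi'|^2d\xi,\qquad \tau=\int|\Psi''|^2d\xi. \tag{4}$$
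For example, $K=3$ has $\Psi_1=\frac12[1+\tanh(\xi/\sqrt2)]$, so that $\sigma=\sqrt2/3$ and $\tau=2\sigma/5$.

Let $V=\Psi_1^4+\Psi_2^4+2K\Psi_1^2\Psi_2^2$. Multiplying the equation by $\Psi$ gives $\sigma=\int(|\Psi|^2-V)$, and its first integral gives $2\sigma=\int(1-2|\Psi|^2+V)$. Hence
$$\int(1-|\Psi|^2)\,d\xi=3\sigma. \tag{5}$$

Below, $c$ and $C$ are positive constants independent of $\epsilon$, and $\asymp$ means bounded above and below up to such constants. In integrals over $dy$ alone, fields are evaluated at $x=0$ and $|y|<1$. With $W_\pm=\max(\pm W,0)$, set
$$w=|W|+\epsilon^{2/3},\qquad \ell=\epsilon\,(W_++\epsilon^{2/3})^{-1/2},\qquad D_A=\{r<1+A\epsilon^{2/3}\}.$$
Here $\ell$ is the local healing length. The combinations $s=\psi_1+\psi_2$ and $d=\psi_1-\psi_2$ obey
$$H_ss=H_dd=0,\qquad H_{s,d}=-\epsilon^2\nabla^2-W+|\psi|^2\pm(K-1)\psi_1\psi_2. \tag{6}$$
An operator with a positive solution is nonnegative. Therefore $H_s\ge0$, and $H_d\ge0$ on functions vanishing at $x=0$.

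**Lemma 1.** Fix $A$.

(a) Everywhere $s\le C\epsilon/\ell$. On $D_A$ we have $s^2\asymp w$ and $|d|\ge cs\min(1,|x|/\ell)$.

(b) Let $z=(x,y)$ depend on $\epsilon$, with $W(z)/\epsilon^{2/3}\to\infty$. Then $W(z)^{-1/2}\psi(z+\ell(z)\,\cdot)$ converges in $C^2_{\rm loc}$ to $\Psi$ if $x=0$, and to $(1,0)$ if $x/\ell\to+\infty$.

(c) On $D_A$,
$$|\nabla\psi|+\ell|\nabla\nabla\psi|\le C\sqrt w\left(w^{-1}+\ell^{-1}e^{-c|x|/\ell}\right).$$

*Proof.* (a) We have $-\epsilon^2\nabla^2s+s^3/2\le Ws$. The Keller-Osserman bound on discs of radius $\epsilon^{2/3}$ gives the upper estimate. In units of $\ell$, Eqs. (1) and (6) therefore have bounded coefficients on $D_A$, and local elliptic estimates [13] hold uniformly.

For any $B$, each point of $D_A$ with $x\ge0$ lies within $C_B\ell$ of a disc of radius $B\ell$ in $x>0$, on which $W\ge w/2$ and $w$ varies by less than a factor two. Let $\chi$ be a bump function on this disc. For large fixed $B$, the inequality $\langle\chi,H_s\chi\rangle\ge0$ forces $s^2\ge cw$ somewhere in the disc. Harnack's inequality gives $s^2\asymp w$ on $D_A$.

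Next, $\langle\chi s,H_d\chi s\rangle\ge0$ reads
$$2(K-1)\int\psi_1\psi_2s^2\chi^2\le\epsilon^2\int s^2|\nabla\chi|^2.$$
So $\psi_1\psi_2\le Cw/B^2$ somewhere in the disc. For large $B$, we get $d^2=s^2-4\psi_1\psi_2\ge cw$ there. Harnack's inequality and Hopf's lemma finish (a).

(b) By (a), subsequences converge to bounded entire solutions with $\epsilon=W=1$. We compare such a limit $(s,d)$ with the claimed limit $(\tilde s,\tilde d)$, following Brezis and Oswald [14]. The ratios $s/\tilde s$ and $d/\tilde d$ are smooth and positive. With $\alpha=s^2-\tilde s^2$ and $\beta=d^2-\tilde d^2$, Eq. (6) gives
$$\nabla\cdot\Big[\alpha\nabla\ln\frac s{\tilde s}+\beta\nabla\ln\frac d{\tilde d}\Big]=(s^2+\tilde s^2)\Big|\nabla\ln\frac s{\tilde s}\Big|^2+(d^2+\tilde d^2)\Big|\nabla\ln\frac d{\tilde d}\Big|^2+\frac{(\alpha+\beta)^2}2+\frac{K-1}4(\alpha-\beta)^2.$$
Multiply by $\chi^2$, integrate and use Cauchy-Schwarz. The result is $\int\chi^2(\alpha^2+\beta^2)\le C\int|\nabla\chi|^2$. In the plane, logarithmic cutoffs send the right side to zero, so $\alpha=\beta=0$.

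(c) Elliptic estimates bound the left side by $C\sqrt w/\ell$. This suffices where $W\le B\epsilon^{2/3}$ or $|x|\le B\ell$. Elsewhere, for large $B$, part (b) shows that the potential matrix of $L_+$ is at least $cw$. Differentiating Eq. (1) gives
$$L_+\partial_x\psi=-2x\psi,\qquad L_+\partial_y\psi=-2y\psi. \tag{7}$$
Thus $(-\epsilon^2\nabla^2+cw)|\nabla\psi|\le C\sqrt w$ there. Apply the maximum principle on a disc of radius $c\min(|x|,W)$, and use $\ell^{-1}e^{-cW/\ell}\le C/w$. This bounds $\nabla\psi$. Interior estimates for Eq. (7) bound the second derivatives. ∎

### B. Energy estimates

We repeatedly use the localization formula, valid for $\sum\chi_i^2=1$,
$$\sum_iQ_\pm(\chi_if)=Q_\pm(f)+\epsilon^2\int\sum_i|\nabla\chi_i|^2|f|^2, \tag{8}$$
and Hardy's inequality, valid for $0\le t_0<t_1$ and $F(t_1)=0$,
$$\int_{t_0}^{t_1}t^{-1/2}F^2dt\le16\int_{t_0}^{t_1}t^{3/2}F'^2dt. \tag{9}$$
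Let $\|f\|_*^2=\int(\epsilon^2|\nabla f|^2+w|f|^2)$. Let $T$ be the strip $|x|\le\ell(0,y)$, $|y|\le1+A\epsilon^{2/3}$, with $A$ large and fixed.

**Lemma 2.**

(a) If $f_1=f_2$ at $x=0$, then $Q_+(f)\ge c\|f\|_*^2$ and $Q_+(f)\ge2\int(\psi\cdot f)^2$.

(b) For every $f$, $c\|f\|_*^2\le Q_+(f)+C\int_Tw|f|^2$.

(c) If $h_1=0$ for $x\ge0$ and $h_2=0$ for $x\le0$, then $Q_-(h)\ge c\|h\|_*^2$.

*Proof.* Lemma 1(a) gives, for large $A_0$,
$$Q_\pm(f)\ge\|f\|_*^2-C\epsilon^2\!\int|f|^2/\ell^2\ge\tfrac12\|f\|_*^2-C\int_{D_{A_0}}w|f|^2. \tag{10}$$
With $p=f_1+f_2$ and $q=f_1-f_2$, expansion gives the identity
$$Q_+(f)=\tfrac12\langle p,H_sp\rangle+\tfrac12\langle q,H_dq\rangle+\int\Big[\tfrac12(sp+dq)^2+\tfrac{K-1}4(sp-dq)^2\Big].$$
In case (a) every term is nonnegative. Since $sp+dq=2\psi\cdot f$, the second claim follows. We also get $Q_+\ge c\int(s^2p^2+d^2q^2)$. By Lemma 1(a), this controls the last term of Eq. (10), except for the integral of $wq^2$ over $|x|<\delta\ell$. That integral is at most $C\delta^2\epsilon^2\|\partial_xq\|^2$, and is absorbed for small $\delta$.

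Part (c) follows in the same way, because $-\epsilon^2\nabla^2+U_1=H_d+(K-1)\psi_2s$ and $\psi_2\ge s/2$ for $x<0$.

For (b), use Eq. (8) to split $f$ into a piece supported in $|x|\le\ell(0,y)$ and a piece vanishing near $x=0$. Apply the first inequality of Eq. (10) to the former and (a) to the latter. The error is $C\epsilon^2\int|f|^2/\ell^2$ over $|x|\le\ell(0,y)$. Outside $T$ it is absorbed, since $\epsilon^2/\ell^2\le w/A$ there. ∎

### C. A variational principle

Let $\mathcal N$ be the span of $\psi^+,\psi^-,\zeta$, which are mutually orthogonal. Suppose $Q_\pm$ are positive definite on $\mathcal N^\perp$ in a symmetry sector. Consider the pairing $\langle f,h\rangle$ on that space, with norms $Q_+(f)^{1/2}$ and $Q_-(h)^{1/2}$. Its singular vectors solve Eq. (2) once multiples of $\zeta$ and $\psi^\pm$ are added to $f$ and $h$, and conversely. Its singular values are therefore the numbers $1/\lambda$ with $\lambda>0$.

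We pass to the limit by the usual argument of variational convergence. Suppose that, after the forms are rescaled:

1. Bounded sequences have convergent subsequences, along which the forms are lower semicontinuous and the pairing converges.
2. A dense set of limits is reached by trial sequences, linear in the limit, along which the forms converge.

Then each singular value converges to that of the limiting pairing. Indeed, the $j$th singular value is the maximum, over pairs of $j$ dimensional subspaces, of the least singular value of the restricted pairing. Condition 2 gives the lower bound. The limits of the first $j$ singular vectors have a diagonal pairing matrix and Gram matrices at most the identity, which gives the upper bound. The constraints defining $\mathcal N^\perp$ are imposed on trial sequences by subtracting $o(1)$ multiples of other trial sequences.

The modes converge too. Lower semicontinuity applied to $f+\alpha f'$, for a trial sequence $f'$ and all real $\alpha$, shows that the bilinear form $Q_+(f,f')$ tends to its limiting value. The same holds for $Q_-$. Testing Eq. (2) on trial sequences then bounds the added elements of $\mathcal N$, and shows that subsequences converge to nonzero solutions of the limiting equations.

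## III. Excitations and dispersion relation of the symmetric modes

Measure the polar angle $\varphi$ from the interface. The Zernike polynomials
$$P_{nm}=r^mP_n^{(m,0)}(1-2r^2)\cos m\varphi$$
form an orthogonal basis of the functions in $L^2(D)$ that are even in $x$. They satisfy [11]
$$-\nabla\cdot(W\nabla P_{nm})=2\omega_{nm}^2P_{nm},\qquad \omega_{nm}^2=m+2n(n+m+1). \tag{11}$$

**Theorem 1.** As $\mu\to\infty$, the positive symmetric frequencies, ordered with multiplicity, converge term by term to the ordered list of $\omega_{nm}$ with $n,m\ge0$ and $(n,m)\ne(0,0)$. Along subsequences, the phase field of a mode converges to a nonzero $P$ in the corresponding eigenspace of Eq. (11), and
$$k^2\to\sigma\,\frac{\int W^{3/2}P^2\,dy}{\int_DWP^2}. \tag{12}$$
No subsequence is needed for a simple level.

Thus $k$ measures the weight of the mode on the interface, rather than its wavelength. For $P=r^m\cos m\varphi$, the two integrals in Eq. (12) are the beta function $B(m+\frac12,\frac52)$ and $\pi/[2(m+1)(m+2)]$. When the level is simple, as it is for $m=1,2,3,5,6$, we obtain
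$$\omega^2\to m,\qquad k^2\to\frac{3\sigma}2\binom{2m}{m}4^{-m}. \tag{13}$$
Along this series $k$ decreases while $\omega$ increases. A regular spectrum can therefore give a disordered dispersion plot.

The proof needs a description of $h$, which we give for both sectors. Let $\mathcal Y$ be the space of functions even in $x$ with $\int_DW|\nabla\Theta|^2<\infty$. Dilation and mollification show that functions smooth on $\bar D$ are dense in it. Put
$$\varrho=\ell+|x|+W_-,\qquad \kappa=\min(1,\varrho/w),$$
so that $\kappa=1$ outside $D$. The *core* is the set $|x|\le B\epsilon$, $|y|\le1-1/B$. We call a density *concentrated* if its integral outside the core vanishes when $\epsilon\to0$ and then $B\to\infty$.

**Lemma 3.** Let $Sh=\pm h$ and $Q_-(h)/\epsilon^2+\|h\|^2\le C$. Then $h=\psi^\pm\Theta_\epsilon+\hat h$, with $\Theta_\epsilon$ even in $x$ and $\|\hat h\|_*\le C\epsilon$. The density $\epsilon|h|^2/(w\kappa^2)$ is concentrated. Along a subsequence, $\Theta_\epsilon\to\Theta\in\mathcal Y$ in $L^2(D)$ and weakly in $H^1_{\rm loc}(D)$, and
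$$\liminf Q_-(h)/\epsilon^2\ge\int_DW|\nabla\Theta|^2,\qquad \|h\|^2\to\int_DW\Theta^2,$$
$$\|h/\sqrt w\|^2\to\int_D\Theta^2,\qquad \epsilon\|\nabla h\|^2\to\sigma\int W^{3/2}\Theta^2dy.$$

*Proof.* Define $\Theta_\epsilon(x,y)=(h_1/\psi_1)(|x|,y)$. The identity $Q_-(h)=\epsilon^2\sum_i\int\psi_i^2|\nabla(h_i/\psi_i)|^2$ gives
$$Q_-(h)\ge2\epsilon^2\int_{x>0}\psi_1^2|\nabla\Theta_\epsilon|^2\ge\tfrac12Q_-(\psi^\pm\Theta_\epsilon). \tag{14}$$
Lemma 2(c) now bounds $\hat h$. Lemma 1(a) and Eq. (9) along radii give
$$\int_{D_2}\left(w|\nabla\Theta_\epsilon|^2+w^{-1/2}\Theta_\epsilon^2\right)\le C. \tag{15}$$
This yields the compactness of $\Theta_\epsilon$, and Eq. (14) yields the lower limit.

The region $r>1$ contributes at most $C\epsilon^{5/3}$ to $\|h\|_*^2$. On $D_2\setminus D$ this follows from Eq. (15) and Lemma 1(c). Further out, take $\chi=0$ on $D_1$ and $\chi=1$ outside $D_2$, and use
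$$c\|\chi h\|_*^2\le Q_-(\chi h)\le2Q_-(h)+2\epsilon^2\int|\nabla\chi|^2|h|^2.$$
Since $w\ge\epsilon^{2/3}$, this region contributes to none of the limits. Neither does $\hat h$.

On $D$, Lemma 1(c) gives $|\nabla\psi|^2\le C/(w\kappa^2)$. So both $\epsilon|\nabla h|^2$ and $\epsilon|h|^2/(w\kappa^2)$ are concentrated if $\epsilon\Theta_\epsilon^2/(w\kappa^2)$ is. Where $\kappa=1$, its integral is $O(\epsilon^{2/3})$ by Eq. (15). Elsewhere it equals $\ell G^2/(\ell+|x|)^2$, with $G=w^{3/4}\Theta_\epsilon$ and $\ell\asymp\ell(0,y)$.

By Eq. (15), $G$ is bounded in $H^1(D)$. After extension to the plane, Sobolev's inequality gives
$$\int\sup_x|G|^3dy\le3\int G^2|\partial_xG|\le C. \tag{16}$$
The kernel $\ell/(\ell+|x|)^2$ has a bounded integral in $x$, and its integral over $|x|>B\epsilon$ is at most $C/(1+B\sqrt w)$. Hölder's inequality now proves concentration.

On the core, $\Theta_\epsilon(\epsilon\xi,y)\to\Theta(0,y)$ in $L^2$ by compactness of the trace. Lemma 1(b) gives the remaining limits. ∎

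It follows that $\|h\|^2\le CQ_-(h)/\epsilon^2$ when $h\perp\psi^\pm$. Otherwise a normalized sequence would converge to a nonzero constant with $\int_DW\Theta=0$. The trial sequences for $h$ are $\psi^\pm\Theta$ with smooth $\Theta$.

*Proof of Theorem 1.* Use the forms $Q_+$ and $Q_-/\epsilon^2$, for which the singular values are $1/(2\omega)$. Lemma 2(a) applies to every symmetric $f$. If $Q_+(f)\le C$, then $\|f\|_*\le C$, and a subsequence of $\psi\cdot f$ has a weak limit $\nu\in L^2(D)$. Lemmas 2(a) and 3 give
$$\liminf Q_+(f)\ge2\int_D\nu^2,\qquad \langle f,h\rangle\to\int_D\nu\Theta.$$
For $\nu\in C_c^\infty(D)$ even in $x$, the trial function $f=\nu\psi/W$ attains the lower limit.

By Eq. (11), the limiting singular values on $\int_D\nu=0$ are $1/(2\omega_{nm})$. Section II C gives the convergence of frequencies and phase fields. Finally, a mode with $Q_-(h)=\epsilon^2$ has $Q_+(f)=\epsilon^2$, so $\|f\|_*\le C\epsilon$. Hence $f$ drops out of Eq. (3), and Lemma 3 gives Eq. (12). ∎

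## IV. Excitations and dispersion relation of the antisymmetric modes

These modes displace the interface by $\eta(y)$ and drive a flow with phases $\pm\Theta$ on its two sides. The limiting equations are
$$-(W^{3/2}\eta')'-3W^{1/2}\eta=\Lambda W\Theta(0,y),\qquad -\nabla\cdot(W\nabla\Theta)=W\eta\,\delta(x). \tag{17}$$
They are understood weakly, with $\Theta\in\mathcal Y$ and $\eta\in\mathcal X=\{\int W^{3/2}\eta'^2dy<\infty\}$. They contain no parameter. Let $\Lambda_1\le\Lambda_2\le\dots$ be their positive eigenvalues, and let
$$I=\int W^{-1/6}dy=\sqrt\pi\,\Gamma(5/6)/\Gamma(4/3).$$

**Theorem 2.** For large $\mu$, $Q_+$ is positive definite on $\mathcal N^\perp$, so all Bogoliubov frequencies are real. Let $\omega_1\le\omega_2\le\dots$ be the positive antisymmetric frequencies.

(a) For fixed $j$, as $\mu\to\infty$,
$$\omega_j^2=\frac{\sigma\Lambda_j}{8\mu}\,[1+o(1)]. \tag{18}$$
Along subsequences the mode converges to an eigenfunction of Eq. (17), and
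$$\frac{k_j^2}{\mu}\to\frac{2\tau}{\sigma}\,\frac{\int W^{5/2}\eta^2dy}{\int W^{3/2}\eta^2dy+\Lambda_j\int_DW\Theta^2}. \tag{19}$$

(b) For any fixed $M$, Eq. (18) holds uniformly for $1\le j\le M\mu^{1/3}$. Moreover $\Lambda_j\sim2(\pi j/I)^3$ as $j\to\infty$. The total number of modes below any fixed $\omega>0$ is
$$N(\omega)=\frac I\pi\left(\frac{4\mu\omega^2}{\sigma}\right)^{1/3}[1+o(1)]. \tag{20}$$

The limiting ratios of the frequencies are therefore independent of $K$. The large wavenumber of the interface modes in Ref. [1] is of the order of the inverse wall thickness, even for the longest ripple.

We first examine the limiting bending energy. By Eq. (9), $\int W^{-1/2}\eta^2dy$ is finite on $\mathcal X$, and cutting off near $y=\pm1$ shows that $C_c^\infty(-1,1)$ is dense. If $\eta_l$ are the coefficients of $\eta$ in Chebyshev polynomials of the second kind, then
$$\mathcal A(\eta)\equiv\int(W^{3/2}\eta'^2-3W^{1/2}\eta^2)\,dy=\frac\pi2\sum_{l\ge0}(l-1)(l+3)\eta_l^2. \tag{21}$$
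The term $l=1$ is the rotation. Conservation of atom number, $\int W\eta\,dy=0$, reads
$$\eta_0=3\sum_{l=2,4,\dots}\frac{\eta_l}{(l-1)(l+1)(l+3)}.$$
Cauchy-Schwarz then gives $3\eta_0^2\le\frac1{10}\sum_{l\ge2}(l-1)(l+3)\eta_l^2$. So $\mathcal A$ is coercive when $\int W\eta\,dy=0$ and $\eta_1=0$.

### A. Bending the wall

Let $Z=\chi(x/\epsilon^{3/4})\,\partial_x\psi$, where $\chi$ is a smooth even bump equal to one near zero. For $|y|<1$, decompose
$$f=\eta(y)Z+f^\perp,\qquad \int Z\cdot f^\perp dx=0.$$
Such decompositions are standard for diffuse interfaces [15].

**Lemma 4.** Fix $y_0<1$. Uniformly for $f$ supported in $|y|\le y_0$,
$$Q_+(\eta Z)=\epsilon\sigma\mathcal A(\eta)+o(\epsilon)\|\eta\|_{H^1}^2,$$
$$Q_+(f)\ge\epsilon\sigma\mathcal A(\eta)-o(\epsilon)\|\eta\|_{H^1}^2+c\|f^\perp\|_*^2.$$

*Proof.* Equation (7) gives
$$Q_+(\eta Z)=\epsilon^2\int|\nabla(\eta\chi)|^2|\partial_x\psi|^2-\int\eta^2\chi^2x\,\partial_x|\psi|^2.$$
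Lemma 1(b,c) and Eq. (5) turn this into the first formula. The cutoff and the nonexponential part of Lemma 1(c) contribute only $O(\epsilon^{5/4})\|\eta\|_{H^1}^2$.

By orthogonality, the cross term is
$$Q_+(\eta Z,f^\perp)=\langle\eta L_+Z-2\epsilon^2\eta'\partial_yZ,\;f^\perp\rangle.$$
Lemma 1 and Eq. (7) give $\int|L_+Z|^2dx=O(\epsilon^{5/4})$ and $\epsilon^4\int|\partial_yZ|^2dx=o(\epsilon)$, uniformly in $y$. The cross term is thus $o(\sqrt\epsilon)\|\eta\|_{H^1}\|f^\perp\|_*$.

It remains to show $Q_+(f^\perp)\ge c\|f^\perp\|_*^2$. Localize with Eq. (8) at a small fixed distance $x_0$ from the axis, at a cost $O(\epsilon^2)\|f^\perp\|_*^2$. Lemma 2(a) covers the outer piece.

On each horizontal line in the inner piece, the potential of $L_+$ differs by $O(x_0^2)+o(1)$ from that of the flat wall of density $W(0,y)$. The normalized $Z$ is close in $L^2(dx)$ to the zero mode of that wall. Its spectral gap therefore gives $Q_+\ge c\|\cdot\|^2$ on the inner piece. Equation (10) upgrades this to $\|\cdot\|_*$. ∎

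### B. The ends of the wall

Near the ends the flat wall is no longer a good approximation. We use the exact zero mode $\zeta$ instead. If $f$ is supported in $y>0$ and $F_i=f_i/\zeta_i$, integration by parts gives
$$Q_+(f)=\epsilon^2\sum_i\int\zeta_i^2|\nabla F_i|^2+2K\int\psi_1\psi_2|\zeta_1\zeta_2|(F_1-F_2)^2. \tag{22}$$
The same holds for $y<0$. Furthermore,
$$|\zeta_i|\asymp\sqrt w/\ell\quad\text{on }T\cap\{|y|\ge1/2\}. \tag{23}$$
The upper bound is Lemma 1(c). Where $W\ge B\epsilon^{2/3}$, with $B$ large, the lower bound follows from Lemma 1(b). Each $|\zeta_i|$ is a positive supersolution of $-\epsilon^2\nabla^2+U_i+2\psi_i^2$. The weak Harnack inequality therefore carries the bound across the remaining distance $O(\ell)$.

**Lemma 5.** For large $C_0$, the form $Q^\sharp(f)=Q_+(f)+C_0\epsilon^2\|f\|^2$ satisfies
$$Q^\sharp(f)\ge\epsilon^2\|f\|^2+c\epsilon^2\int_T|f|^2/w^2. \tag{24}$$
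Let $a=\min(w,\beta w^{1/6})$ with $0<\beta\le\infty$, and $\kappa_a=\min(1,\varrho/a)$. Then, uniformly in $\beta$,
$$c\int\kappa_a^2(\epsilon^2|\nabla f|^2+w|f|^2)\le Q^\sharp(f)+\epsilon^2\int_T|f|^2/a^2. \tag{25}$$

*Proof.* Split $f$ into pieces supported in $|y|<3/4$ and $|y|>1/2$, at a cost $C\epsilon^2\|f\|^2$. The first has $Q_+\ge-C\epsilon^2\|f\|^2$ by Lemma 4. For the second, parametrize $T$ by $x=\xi\ell(0,y)$. These curves have bounded slope, the area element is $\ell\,d\xi\,dy$, and $\zeta_i^2\ell\asymp w^{3/2}/\epsilon$. Applying Eq. (9) along them in Eq. (22) proves Eq. (24).

For Eq. (25), modify $\kappa_a$ as follows: replace $\epsilon^{2/3}$ by $B\epsilon^{2/3}$ in $w$ and $\ell$, and then replace $\ell$ by $B\ell$ in $\varrho$. Let $\chi_0$ be half the resulting function. Then $\chi_0\asymp\kappa_a$ for fixed $B$, and differentiation gives
$$\epsilon|\nabla\chi_0|\le CB^{-1/2}\sqrt w\,\chi_0,$$
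with $C$ independent of $B$.

Use Eq. (8) with $\chi_0$ and $\sqrt{1-\chi_0^2}$. Since $Q^\sharp\ge0$,
$$Q_+(\chi_0f)\le Q^\sharp(f)+CB^{-1}\|\chi_0f\|_*^2.$$
Now apply Lemma 2(b) and take $B$ large. On $T$ we have $w\kappa_a^2\le C\epsilon^2/a^2$, which gives Eq. (25). ∎

### C. The lowest modes

**Lemma 6.** Let $Q^\sharp(f)\le C\epsilon$. Along a subsequence, the displacements $\eta_\epsilon$ converge weakly in $H^1_{\rm loc}(-1,1)$ to some $\eta\in\mathcal X$, and
$$\liminf Q_+(f)/\epsilon\ge\sigma\mathcal A(\eta),$$
$$\epsilon\|f\|^2\to\sigma\int W^{3/2}\eta^2dy,\qquad \epsilon^3\|\nabla f\|^2\to\tau\int W^{5/2}\eta^2dy.$$
For antisymmetric $h$ converging as in Lemma 3, $\langle f,h\rangle\to\int W\eta\Theta\,dy$.

*Proof.* Take $\chi_0(y)^2+\chi_1(y)^2=1$, with $\chi_0$ compactly supported in $(-1,1)$ and equal to one for $|y|\le1/2$. By Eqs. (8) and (22),
$$Q_+(\chi_0f)\le Q_+(f)+\epsilon^2\int(\chi_0'^2+\chi_1'^2)|f|^2. \tag{26}$$
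Lemma 4 then bounds $\chi_0\eta_\epsilon$ in $H^1$ and gives $\|\chi_0f^\perp\|_*^2\le C\epsilon$. Along a subsequence, therefore,
$$\epsilon f(\epsilon\xi,y)\to\eta(y)\,W\,\Psi'(\sqrt W\xi)$$
in $L^2$ on each core, together with its $\xi$ derivative. The contribution of $\epsilon^3|\partial_yf|^2$ on the core vanishes.

Equations (24) and (25) with $\beta=\infty$ give
$$\int\kappa^2(\epsilon^2|\nabla f|^2+w|f|^2)\le C\epsilon.$$
Outside the core, $\epsilon^2(1+1/w)/\kappa^2\le C/B+o(1)$. Hence $\epsilon|f|^2$ and $\epsilon^3|\nabla f|^2$ are concentrated. By Cauchy-Schwarz and Lemma 3, so is $|f||h|$. The three limits can thus be computed on the core. For the pairing we use $\int(\Psi_1\Psi_1'-\Psi_2\Psi_2')\,d\xi=1$.

Equation (24) and Fatou's lemma give $\int W^{-1/2}\eta^2dy<\infty$. Choose cutoffs with $|\chi_i'|\le C/W$ and $\chi_0=1$ for $W\ge\delta$. Then Eq. (26) and Lemma 4 yield
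$$\sigma\mathcal A(\chi_0\eta)\le\liminf Q_+(f)/\epsilon+C\int_{W<\delta}W^{-1/2}\eta^2dy.$$
Letting $\delta\to0$ proves $\eta\in\mathcal X$ and the lower limit. ∎

*Proof of positivity and of Theorem 2(a).* Apply Lemma 6 to $\zeta$, normalized so that $\epsilon\|\zeta\|^2=1$. By Lemma 1(b), its limit is a nonzero multiple of $y$. The constraints $f\perp\psi^-,\zeta$ therefore pass to the limit as $\int W\eta\,dy=0$ and $\eta_1=0$. The constraints on $h$ become $\int_DW\Theta=0$ and $\int Wy\Theta\,dy=0$.

We claim that $Q_+\ge cQ^\sharp$ on the antisymmetric part of $\mathcal N^\perp$. Otherwise there is a sequence with $Q^\sharp=\epsilon$ and $\limsup Q_+/\epsilon\le0$. Its limit is nonzero, satisfies both constraints, and has $\mathcal A\le0$. This contradicts the coercivity of $\mathcal A$. Lemma 2(a) covers the symmetric part, so positivity follows.

Now apply Section II C to $Q_+/\epsilon$ and $Q_-/\epsilon^2$. Lemmas 3 and 6 give condition 1. The functions $\psi^-\Theta$ and $\eta Z$, with $\eta\in C_c^\infty$, give condition 2. The singular values are
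$$t_j=\epsilon^{3/2}/\lambda_j=(8\mu\omega_j^2)^{-1/2},$$
and their limits are $(\sigma\Lambda_j)^{-1/2}$. This is Eq. (18).

For a mode, the limits of $\lambda f/\epsilon^2$ and $h$ solve Eq. (17). Since $\lambda^2/\epsilon^3\to\sigma\Lambda_j$, Lemma 6 gives
$$\|f\|^2\to\frac1{\Lambda_j}\int W^{3/2}\eta^2dy,\qquad \epsilon^2\|\nabla f\|^2\to\frac{\tau}{\sigma\Lambda_j}\int W^{5/2}\eta^2dy.$$
Lemma 3 gives $\|h\|^2\to\int_DW\Theta^2$ and $\epsilon^2\|\nabla h\|^2\to0$. Substitution in Eq. (3) proves Eq. (19). ∎

### D. Modes up to a fixed energy

Let $N_\epsilon(t)$ count the $t_j>t$. For any fixed $c_0>0$ we show that
$$N_\epsilon(t)\sim N_0(t)\equiv\frac I\pi(2\sigma t^2)^{-1/3}\qquad(\epsilon,t\to0,\ \ t\ge c_0\sqrt\epsilon). \tag{27}$$
The method is Weyl's bracketing. Take $f,h\in\mathcal N^\perp$ with $Q_+(f)=\epsilon$ and $Q_-(h)=\epsilon^2$, and drop the subscript on $\eta_\epsilon$ and $\Theta_\epsilon$. If $n$ linear conditions on $f$ and $h$ force $|\langle f,h\rangle|\le t$, then $N_\epsilon(t)\le n$.

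Fix a small $\gamma$, then $y_0$ close to one, and last a small $\delta$. A number of conditions independent of $\epsilon$ ensures that
$$\epsilon\|f\|^2+\|h/\sqrt w\|^2\le\delta. \tag{28}$$
To see this, make $\eta$ and $\Theta$ orthogonal to the first members of dense sequences of compactly supported test functions. If no fixed number sufficed, a diagonal sequence would have zero limit while violating Eq. (28), contrary to Lemmas 3 and 6.

*The ends.* Let $f_e$ be $f$ times a cutoff in $y$ that equals one for $|y|\ge y_0$ and zero for $|y|\le2y_0-1$. Equations (8) and (28) give $Q^\sharp(f_e)\le2\epsilon$.

Take $\beta=(\gamma t)^{2/3}$ in Lemma 5. In the two tips $w\le C\beta^{6/5}$ we have $a\asymp w$. Divide the rest of $2y_0-1<|y|<1$ into intervals of length comparable to $a$, which is much larger than $\ell$ there. Their number is at most $C\beta^{-1}(1-y_0)^{5/6}$.

On the part of $T$ over each interval, require $f_{e,i}/\zeta_i$ to have mean zero. Poincaré's inequality and Eqs. (22)–(24) give $\epsilon^2\int_T|f_e|^2/a^2\le C\epsilon$. By Eq. (25) and Cauchy-Schwarz,
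$$\Big(\int_{|y|>y_0}|f||h|\Big)^2\le C\epsilon\int_{|y|>y_0}\frac{|h|^2}{w\kappa_a^2}\le C\epsilon(\delta+\beta)+C\int_{|y|>y_0}a^2\sqrt w\,\sup_{x:\,\varrho<a}\Theta^2\,dy.$$
The term $\epsilon\delta$ comes from the region $\kappa_a=1$, and the term $\epsilon\beta$ comes from $\hat h$.

Also require $\Theta$ to have mean zero on the box of width comparable to $a$ over each interval. On a box, $\int\sup_x\Theta^2dy\le Ca\int|\nabla\Theta|^2$. Since $a^3w^{-1/2}\le\beta^3$, its contribution is at most $C\beta^3\int w|\nabla\Theta|^2$.

Treat each tip as one more box, polar in shape and of size $w_0\asymp\beta^{6/5}$, with one mean zero condition. Rescaling the inequalities (15) and (16) bounds its contribution by $Cw_0^{5/2}\int w|\nabla\Theta|^2$, and $w_0^{5/2}\asymp\beta^3$.

Summing, the ends contribute at most $C\gamma t$ to $|\langle f,h\rangle|$, with $C$ independent of $\gamma$ and $y_0$. For $y_0$ close enough to one, we have used at most $\gamma N_0(t)$ conditions.

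*The middle.* Equation (26), Lemma 4 and Eq. (28) give $\sigma\int_{|y|<y_0}W^{3/2}\eta'^2dy\le1+\gamma$, and $\int w|f^\perp|^2\le C\epsilon$ on this region. Choose $B$ and $x_0$ so that $\psi_1^2\ge(1-\gamma)W(0,y)$ for $B\epsilon<x<x_0$. Then Eq. (14) gives
$$2(1-\gamma)\int_{B\epsilon<x<x_0,\ |y|<y_0}W(0,y)|\nabla\Theta|^2\le1.$$

Let $\tilde W(y)=\int Z\cdot\psi^-dx$. Integration by parts moves the derivative in $Z$ onto the cutoff, where $|\nabla\psi|\le C$. Thus $\tilde W\to W$ uniformly, and $\tilde W'$ is bounded. Using $|\Theta(x,y)-\Theta(B\epsilon,y)|\le|x-B\epsilon|^{1/2}\|\partial_x\Theta\|_{L^2(dx)}$ and Lemma 1(c), we obtain
$$\int_{|y|<y_0}f\cdot h=\int_{-y_0}^{y_0}\tilde W\eta\,\Theta(B\epsilon,y)\,dy+O(\sqrt\epsilon\,\|\eta\|)+\int_{|y|<y_0}f^\perp\cdot h. \tag{29}$$
By Eq. (28), the last two terms are $O(\sqrt{\epsilon\delta})$, hence at most $\gamma t$ for small $\delta$.

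Divide $[-y_0,y_0]$ into fixed intervals $J$ on which $W$ equals a constant $W_J$ up to a factor $1\pm\gamma$. Put
$$q_J=(2\sigma t^2W_J^{1/2})^{-1/3}.$$
Expand in orthonormal cosines on $J$, with wavenumbers $q=\pi n/|J|$. Require the coefficients of $\tilde W\eta$ with $q<q_J$ to vanish. This takes at most $(1+C\gamma)N_0(t)$ conditions in all.

A cosine component of $\Theta(B\epsilon,y)$ with coefficient $\Theta_q$ needs Dirichlet energy at least $q\tanh[q(x_0-B\epsilon)]\,\Theta_q^2$ on the rectangle $[B\epsilon,x_0]\times J$. Since $q_J\to\infty$,
$$\Big|\int_J\tilde W\eta\,\Theta(B\epsilon,y)\,dy\Big|\le[1+o(1)]\,q_J^{-3/2}\,\|(\tilde W\eta)'\|_{L^2(J)}\,\|\nabla\Theta\|_{L^2([B\epsilon,x_0]\times J)}.$$
Sum over $J$, using Cauchy-Schwarz and the two energy bounds above. The result is at most $(1+C\gamma)t$. Together with the ends, this proves $N_\epsilon((1+C\gamma)t)\le(1+C\gamma)N_0(t)$.

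*The lower bound.* Let $e_q$ be the orthonormal Dirichlet sines on $J$, extended by zero. For $\gamma q_J\le q\le q_J$, take
$$f=e_qZ/\tilde W,\qquad h=\psi^-e_q\,e^{-q|x|}.$$
On their spans, Lemma 4 bounds $Q_+/\epsilon$ by the diagonal form with entries $(1+C\gamma)\sigma W_J^{-1/2}q^2$. Lemma 1 and $|\Psi|\le1$ give $|\psi|^2\le W(0,y)+o(1)$. So $Q_-/\epsilon^2$ is bounded by the diagonal form with entries $(1+C\gamma)2W_Jq$.

By Eq. (29) with $B=0$, the pairing is the identity matrix up to an error of norm $o(\sqrt\epsilon)$ with respect to these forms. All its singular values therefore exceed $(1-C\gamma)t$. Imposing orthogonality to $\mathcal N$ removes at most four of them. Letting $\gamma\to0$ and $y_0\to1$ completes the proof of Eq. (27).

*Proof of Theorem 2(b).* Inverting Eq. (27) gives $t_j^{-2}\sim2\sigma(\pi j/I)^3$ whenever $j\to\infty$ with $j\le M\mu^{1/3}$. Let $\mu$ grow sufficiently fast with $j$ and use part (a). This gives $\Lambda_j\sim2(\pi j/I)^3$. These two relations prove Eq. (18) for large $j$, and part (a) covers bounded $j$. Equation (20) is Eq. (27) at $t=\sqrt\epsilon/(2\omega)$, since by Theorem 1 the symmetric modes add only a bounded number. ∎

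## V. Conclusions

The immiscible dispersion relation has a definite structure at large $\mu$. The symmetric modes carry the labels $(n,m)$ of a single condensate, and their wavenumbers are given by Eq. (12). The antisymmetric modes form a capillary ladder, given by Eqs. (18)–(20). The interspecies coupling enters only through the two wall integrals $\sigma$ and $\tau$.

One consequence concerns the Landau ratio. Equations (2), (3) and (10) give $k^2\le2\omega+C\mu$ for every mode. Together with Theorems 1 and 2, this shows that
$$\min_{\omega>0}\ \omega/k\asymp1/\mu,$$
whereas the central speed of sound is $\sqrt\mu$. Because $k$ here reflects the wall thickness, this ratio should not be identified with a critical flow velocity without further argument.

Several questions lie outside these results. We assumed $g_{11}=g_{22}$, while Ref. [1] used couplings differing by two percent. We proved linear stability of the mirror symmetric state, not global minimality. The antisymmetric sound modes are included in the count, but we have not separated them from the ladder, and Eq. (19) is proved only for fixed $j$.

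The limits also come without rates, so we do not claim accuracy at moderate $\mu$. With the variational estimate $\sigma\approx0.4$ for $K=2$, Eq. (20) gives about 7 and 10 modes below $\omega=3.5$ at $\mu=8.4$ and $20$. Reference [2] marks 7 and 16 interface modes in those cases. Future work should address finite $\mu$ corrections, unequal couplings, and the mixing of sound with the ladder.
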